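# Testing Preorders for Finite-Control Mobile Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-control processes form the standard fragment of the π-calculus for automated verification, and their bisimulation equivalences have been known to be decidable since the 1990s. We settle the decision problem for the may and must testing preorders on this fragment. The answer depends on how processes can compare names. Without comparisons, both preorders are EXPSPACE-complete. With the match operator, that is, in the original π-calculus, may testing remains EXPSPACE-complete but must testing becomes undecidable. The same bounds hold for trace inclusion and failures-divergences refinement, respectively. Asynchronous may testing is undecidable even without comparisons. Our decision procedures use observations with name binding, and rest on the fact that observations over a fixed finite pool of names suffice.

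## 1 Introduction

Behavioural relations on processes come in two main styles: bisimulations compare processes step by step, while the *testing preorders* of De Nicola and Hennessy [7] compare the tests that processes may or must pass. For finite-state systems both styles are decidable [11]. In the π-calculus [14], where processes create and exchange channel names, the counterpart of a finite-state system is a *finite-control* process, one with no parallel composition inside recursion. Such a process holds boundedly many names at a time, but can meet unboundedly many during a run. Dam [6] proved that early and late bisimilarity, strong and weak, are decidable for finite-control processes. To our knowledge the corresponding question for testing has remained open, apart from what follows from automata theory for the calculus extended with mismatch. We answer it here.

Specifically, let $\pi_0$ be the calculus without name comparisons, let $\pi_=$ add the match $[x=y]P$, and let $\pi_{\neq}$ also add the mismatch $[x\neq y]P$. We obtain the following classification for finite-control processes.

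| | $\pi_0$ | $\pi_=$ | $\pi_{\neq}$ |
|---|---|---|---|
| may testing, trace inclusion | EXPSPACE-complete | EXPSPACE-complete | undecidable |
| must testing, failures-divergences | EXPSPACE-complete | undecidable | undecidable |
| asynchronous may testing | undecidable | undecidable | undecidable |

The upper bounds restrict only the specification; the implementation may use both comparisons. The main results are those in the second row.

The difficulty is that a linear-time comparison must follow all runs of the specification at once, and these runs together can remember unboundedly many names. We instead track the names held along one run of the implementation. Any input that the implementation does not currently know is treated as a fresh, bound name, so that finitely many names suffice up to α-equivalence. The specification must then be robust under identifying such a name with one that the implementation has forgotten. For traces this holds in the absence of mismatch. For refusals it is more delicate, because identifying names can enable a communication. However, a process without matching can only depend on two names being different by visibly offering both as channels, and then neither has been forgotten. A match depends on distinctness silently, and this is enough for undecidability.

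**Related Work.** Besides Dam's results, there are algorithms for open bisimilarity of finite-control processes [18], for bisimilarity of data-independent programs [9], and for bisimilarity of fresh-register automata [15]. Testing for the π-calculus was developed by Boreale and De Nicola [3], and complete proof systems for finite processes are given in [3, 8]. Our characterisations in Section 3 follow the pattern of [3, 7]; the replacement of extruded names by known ones in may testing appears in [4]. Thati and Viswanathan [22] study asynchronous may testing algorithmically for machines without name passing. Refinement checking for data-independent CSP [12, 25] assumes a normality condition that limits the nondeterminism of the specification. We need no such condition, although our specifications cannot guess data values as CSP processes can. Matching is known not to be encodable in $\pi_0$ [17].

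Language inclusion is undecidable for register automata [16], which accounts for the top right entry of the table. It is decidable for automata with equality tests only [21], for session automata [2], and for nominal automata with name binding over finite words [20] and infinite words [23]. From the last two papers we take the technique of renaming strings with binders into a pool of $m+1$ names and then comparing automata over a finite alphabet. Our bound for trace inclusion is close to these results. They do not cover refusals, divergence or testing by observers.

## 2 Preliminaries: The π-Calculus

We recall the monadic π-calculus; see [19] for details. Fix a countably infinite set of *names*. *Processes* are given by

$$P ::= 0 \mid \tau.P \mid x!y.P \mid x?(y).P \mid P+P \mid P|P \mid (\nu y)P \mid [x=y]P \mid [x\neq y]P \mid A\langle \vec x\rangle .$$

Input and restriction bind $y$. We identify α-equivalent terms and write $\mathrm{fn}(P)$ for the set of free names. A process comes with finitely many equations $A(\vec x):=P$, where $\mathrm{fn}(P)\subseteq\vec x$ and every identifier in $P$ lies under a prefix. We omit parameters that never change. A process is *finite-control* if its equations contain no parallel composition. The fragments $\pi_0$ and $\pi_=$ restrict the equations as well as the term. Substitutions $\sigma$ of names for names act on the right and avoid capture, and $\sigma[y\mapsto z]$ is $\sigma$ updated at $y$.

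We use the early semantics, with actions $\tau$, $x?y$ (input), $x!y$ (free output) and $x!(y)$ (bound output, which *extrudes* $y$). The rules, with symmetric variants omitted, are as follows.

- $\tau.P\xrightarrow{\tau}P$, $\;x!y.P\xrightarrow{x!y}P$, and $x?(z).P\xrightarrow{x?y}P\{y/z\}$.
- The terms $P+Q$, $[x=x]P$ and $[x\ne y]P$ (for distinct $x,y$) inherit the transitions of $P$. An identifier inherits those of its instantiated body.
- If $P\xrightarrow{\alpha}P'$ and $\alpha$ extrudes no name of $\mathrm{fn}(Q)$, then $P|Q\xrightarrow{\alpha}P'|Q$.
- Let $Q\xrightarrow{x?y}Q'$. If $P\xrightarrow{x!y}P'$, then $P|Q\xrightarrow{\tau}P'|Q'$. If $P\xrightarrow{x!(y)}P'$ and $y\notin\mathrm{fn}(Q)$, then $P|Q\xrightarrow{\tau}(\nu y)(P'|Q')$.
- If $P\xrightarrow{\alpha}P'$ and $y$ does not occur in $\alpha$, then $(\nu y)P\xrightarrow{\alpha}(\nu y)P'$. If $P\xrightarrow{x!y}P'$ and $x\ne y$, then $(\nu y)P\xrightarrow{x!(y)}P'$.

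We write $\Rightarrow$ for a finite sequence of $\tau$-steps, and $\overset{\alpha}{\Rightarrow}$ for an $\alpha$-step preceded and followed by such sequences. A *derivative* of $P$ is a process reachable from $P$. A process is *stable* if it has no $\tau$-step, and it *diverges* if it has an infinite sequence of them. The set $\mathrm{ready}(P)$ contains the *port* $x?$ if $P$ has an input transition on $x$, and the port $x!$ if it has a free or bound output transition on $x$.

We use the following standard facts [19, Ch. 1], which follow by induction on derivations.

- **(F1)** Transitions are invariant under permutations of names. If $P\xrightarrow{\alpha}P'$, then the channel of $\alpha$ and any freely output name are free in $P$, an extruded name is not, and every free name of $P'$ is free in $P$ or occurs in $\alpha$.
- **(F2)** If $P\xrightarrow{x?y}P'$ and $z\notin\mathrm{fn}(P)$, then there is $P''$ with $P'=P''\{y/z\}$ and $P\xrightarrow{x?u}P''\{u/z\}$ for all $u$.
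- **(F3)** For $P$ in $\pi_=$, $P\xrightarrow{\alpha}P'$ implies $P\sigma\xrightarrow{\alpha\sigma}P'\sigma$, provided any extruded name is chosen fresh for $\sigma$.
- **(F4)** For given $P$ and $\alpha$ there are finitely many $P'$ with $P\xrightarrow{\alpha}P'$.

**Definition 2.1 (Testing).** An *observer* is an arbitrary process of $\pi_=$ that may also contain a constant $\checkmark$, with transition $\checkmark\xrightarrow{\checkmark}0$. It is *successful* if it has a $\checkmark$-transition. A pair $(P,O)$ *reduces* by the $\tau$-steps of $P|O$, where we drop the outermost restrictions that arise. A *computation* is a maximal sequence of reductions, and it is successful if one of its observers is.

We say that $P$ *may* $O$ if some computation from $(P,O)$ is successful, and that $P$ *must* $O$ if all are. Put $P\sqsubseteq_{\rm may}Q$ if $P$ may $O$ implies $Q$ may $O$ for all $O$, and define $\sqsubseteq_{\rm must}$ likewise.

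By (F3), success of an observer is preserved by substitution. The next lemma is a quantitative form of the finiteness property in [6]; it is proved in Appendix A.

**Lemma 2.2.** *Let $P$ be a finite-control process of size $n$, including its equations. Every derivative of $P$ has at most $n^2$ free names, and has size $O(n^2)$ once vacuous restrictions are deleted.*

## 3 Observations with Name Binding

We first remove the quantification over observers.

**Definition 3.1.** A *letter* is one of $x?y$, $x!y$, $x?(y)$, $x!(y)$. A *marker* is $\top$, $\uparrow$, or a finite set $X$ of ports. An *observation* is a finite word of letters followed by a marker. The letters $x?(y)$ and $x!(y)$ bind $y$ in everything to their right, including the marker. Observations are identified up to α-equivalence.

**Definition 3.2 (Satisfaction).** The relation $R\models w$ is defined inductively:

- **(S1)** $R\models\top$ always; $R\models{\uparrow}$ if $R$ diverges; and $R\models X$ if $R\Rightarrow R'$ for a stable $R'$ with $\mathrm{ready}(R')\subseteq X$.
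- **(S2)** For $\ell\in\{x?y,\,x!y\}$, we have $R\models \ell\, w$ if $R\overset{\ell}{\Rightarrow}R'\models w$.
- **(S3)** With $y$ chosen outside $\mathrm{fn}(R)\cup\{x\}$, we have $R\models x?(y)\,w$ if $R\overset{x?y}{\Rightarrow}R'\models w$, and $R\models x!(y)\,w$ if $R\overset{x!(y)}{\Rightarrow}R'\models w$.

By (F1), the choice of $y$ in (S3) is immaterial. We also consider three optional clauses:

- **(A)** $R\models x!(y)\,w$ if $R\overset{x!z}{\Rightarrow}R'\models w\{z/y\}$ for some $z$.
- **(D)** $R\models w$ if $R$ diverges.
- **(E)** $R\models x!y\,w$ if $R\overset{x!(z)}{\Rightarrow}R'$ and $R'$ diverges.

For each *mode* $\mu$, the relation $\models_\mu$ is generated by (S1)–(S3) together with the clauses listed below.

| mode $\mu$ | tr | may | fd | must |
|---|---|---|---|---|
| additional clauses | none | (A) | (D) | (D), (E) |
| markers allowed | $\top$ | $\top$ | all | all |

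**Definition 3.3.** Put $P\le_\mu Q$ if $P\models w$ implies $Q\models_\mu w$ for all observations $w$ allowed in mode $\mu$. We call $P$ the *implementation* and $Q$ the *specification*.

Thus $\le_{\rm tr}$ is trace inclusion and $\le_{\rm fd}$ is failures-divergences refinement. Clauses (A) and (E) reflect that an observer without mismatch cannot succeed merely because a name is new. For example, $(\nu y)x!y.0\le_{\rm may}x!x.0$, although trace inclusion fails.

**Theorem 3.4.** *For all processes $P,Q$ of $\pi_{\neq}$:*

1. *$P\sqsubseteq_{\rm may}Q$ iff $P\le_{\rm may}Q$.*
2. *$Q\sqsubseteq_{\rm must}P$ iff $P\le_{\rm must}Q$.*

The proof uses characteristic observers and Kőnig's lemma, and is given in Appendix B.

## 4 Restricting the Number of Names

We now show that $\le_\mu$ is determined by observations over a finite pool of names, provided that the specification is admissible in the following sense.

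**Definition 4.1.** A process is *$\mu$-admissible* if it lies in $\pi_=$, for $\mu\in\{\mathrm{tr},\mathrm{may}\}$, or in $\pi_0$, for $\mu\in\{\mathrm{fd},\mathrm{must}\}$.

Derivatives and substitution instances of admissible processes are admissible. The first lemma isolates what is special about $\pi_0$.

**Lemma 4.2.** *Let $R$ in $\pi_0$ be stable, and let $\sigma$ be injective on the names occurring in $\mathrm{ready}(R)$. Then $R\sigma$ is stable and $\mathrm{ready}(R\sigma)=\mathrm{ready}(R)\sigma$.*

*Proof.* Unfold the identifiers that are not under a prefix, and use induction on the resulting term. The cases of $0$ and of prefixes are clear.

If $R$ is $R_1+R_2$ or $R_1|R_2$, then both $R_i$ are stable and $\mathrm{ready}(R)$ is the union of their ready sets. So the induction hypothesis applies to both. This settles the sum. A parallel composition of stable processes is stable iff there is no $x$ such that one component offers $x?$ and the other $x!$. Injectivity of $\sigma$ preserves this condition.

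If $R=(\nu y)R_1$, choose $y$ fresh for $\sigma$. Then $R_1$ is stable and $\mathrm{ready}(R)=\mathrm{ready}(R_1)\setminus\{y?,y!\}$. Hence $\sigma$ is injective on the names in $\mathrm{ready}(R_1)$, and the induction hypothesis applies. ∎

**Lemma 4.3 (Identifying names).** *Let $Q$ be $\mu$-admissible and $Q\models_\mu w$. If $\mu\in\{\mathrm{fd},\mathrm{must}\}$, assume that $\sigma$ is injective on $\mathrm{fn}(w)$. Then $Q\sigma\models_\mu w\sigma$.*

*Proof.* We use induction on the length of $w$. For a marker $X$ satisfied by (S1), we have $Q\Rightarrow Q'$ with $Q'$ stable and $\mathrm{ready}(Q')\subseteq X$. Since $\sigma$ is injective on the names in $X$, (F3) and Lemma 4.2 give $Q\sigma\models_\mu X\sigma$.

All other clauses assert only divergence, or the existence of transitions followed by satisfaction of a shorter observation. Transitions and divergence are preserved by (F3). We choose bound names fresh for $\sigma$, so an injective $\sigma$ stays injective on the free names of the remaining observation. In clause (A) we use $w\{z/y\}\sigma=(w\sigma)\{z\sigma/y\}$. ∎

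**Remark 4.4.** The substitution may identify names that are free in $Q$, as long as they are not both free in $w$. With matching this fails for refusals: $[a=b]d!d.0$ satisfies the marker $\emptyset$, but ceases to when $a$ and $b$ are identified. The process $a!a.0\,|\,b?(z).0$ is also sensitive to this identification, but every set of ports that it satisfies mentions both $a$ and $b$.

**Definition 4.5.** Write $w\trianglelefteq_\mu v$ if $Q\models_\mu w\sigma$ implies $Q\models_\mu v\sigma$ for all $\mu$-admissible $Q$ and all $\sigma$. Here $\sigma$ ranges over all substitutions for $\mu\in\{\mathrm{tr},\mathrm{may}\}$, and over permutations for $\mu\in\{\mathrm{fd},\mathrm{must}\}$.

This is a preorder, and $X\subseteq Y$ implies $X\trianglelefteq_\mu Y$.

**Lemma 4.6.**

1. *If $w\trianglelefteq_\mu v$, then $\ell\,w\trianglelefteq_\mu\ell\,v$ for every letter $\ell$.*
2. *If $x\ne y$, then $x?(y)\,w\trianglelefteq_\mu x?y\,w$.*

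*Proof.*

1. Let $Q\models_\mu(\ell\,w)\sigma$. If this holds by (D) or (E), the same clause gives $Q\models_\mu(\ell\,v)\sigma$. Otherwise $Q$ has a weak transition to some $Q'\models_\mu w\sigma'$. Here $\sigma'=\sigma$ if $\ell$ binds nothing, and $\sigma'=\sigma[y\mapsto z]$ if $\ell$ binds $y$. The name $z$ is either fresh or the name output in clause (A). In modes fd and must it is fresh, so $\sigma'$ agrees with a permutation on $\mathrm{fn}(w)\cup\mathrm{fn}(v)$. In all cases $Q'\models_\mu v\sigma'$, and the same transition gives $Q\models_\mu(\ell\,v)\sigma$.

2. Let $Q\models_\mu(x?(y)\,w)\sigma$. The case (D) is trivial. Otherwise put $x'=x\sigma$, $y'=y\sigma$ and $\sigma'=\sigma[y\mapsto z]$ with $z$ fresh. Then $Q\overset{x'?z}{\Rightarrow}Q'\models_\mu w\sigma'$ for some $Q'$. Let $\rho=\{y'/z\}$. As $Q\rho=Q$, (F3) gives $Q\overset{x'?y'}{\Rightarrow}Q'\rho$. If $\sigma$ is a permutation, then $y'$ is not free in $w\sigma'$, so $\rho$ is injective on $\mathrm{fn}(w\sigma')$. Hence Lemma 4.3 applies in every mode, and $Q'\rho\models_\mu w\sigma'\rho=w\sigma$. Thus $Q\models_\mu(x?y\,w)\sigma$. ∎

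The following proposition is the key to our decision procedure. The second step of its proof is the renaming argument of [20, 23].

**Proposition 4.7.** *Let $P$ be a process of $\pi_{\neq}$ whose derivatives have at most $m$ free names each, and let $S\supseteq\mathrm{fn}(P)$ be a set of $m+1$ names. If $P\models v$ with $v$ allowed in mode $\mu$, then there is an allowed observation $w$, all of whose free and bound names lie in $S$, such that $P\models w$ and $w\trianglelefteq_\mu v$.*

*Proof.* The *width* of an observation is the largest number of free names of any of its suffixes.

1. We show that for every derivative $R$ with $R\models v$ there is $w$ of width at most $m$ such that
$$\mathrm{fn}(w)\subseteq\mathrm{fn}(R),\qquad R\models w,\qquad w\trianglelefteq_\mu v.$$
We use induction on the length of $v$. If $v$ is $\top$ or $\uparrow$, take $w=v$. If $v=X$ is witnessed by the stable process $R'$, take $w=\mathrm{ready}(R')$.

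   Let $v=\ell\,v'$, where $\ell$ has channel $x$ and second name $y$, and $y\notin\mathrm{fn}(R)$ if it is bound. Let $R'\models v'$ be the witnessing derivative, and obtain $w'$ for $R'$ and $v'$ by induction. Put
$$w=\begin{cases}x?(y)\,w'&\text{if }\ell=x?y\text{ and }y\notin\mathrm{fn}(R),\\ \ell\,w'&\text{otherwise.}\end{cases}$$
The same transitions show $R\models w$, and $w\trianglelefteq_\mu v$ by Lemma 4.6. By (F1) we have $x\in\mathrm{fn}(R)$ and $\mathrm{fn}(w')\subseteq\mathrm{fn}(R)\cup\{y\}$. Moreover, either $y\in\mathrm{fn}(R)$ or the first letter of $w$ binds $y$. So $\mathrm{fn}(w)\subseteq\mathrm{fn}(R)$, and $w$ has width at most $m$.

2. Every $w$ of width at most $m$ with $\mathrm{fn}(w)\subseteq S$ has an α-equivalent representative over $S$. Again we use induction on the length. Markers, and first letters without a binder, need no change. If the first letter binds $y$, choose $b\in S\setminus\mathrm{fn}(w)$, which exists since $|\mathrm{fn}(w)|\le m$. Rename the binder to $b$ and swap $y$ and $b$ in the remaining observation. The latter now has its free names in $S$ and its width is unchanged, so the induction hypothesis applies. ∎

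**Example 4.8.** The buffer $B:=x?(z).y!z.B$ satisfies $x?a_1\;y!a_1\cdots x?a_k\;y!a_k\,\top$. For names $a_i\notin\{x,y\}$, the construction turns this into $(x?(a)\;y!a)^k\,\top$, which uses three names for every $k$.

## 5 Decidability of Testing

It remains to show that the observations over the pool form regular languages. For a finite set $S$ of names, let $\Sigma_S$ be the finite alphabet of letters and markers over $S$. Let $L^S(P)$ and $L^S_\mu(P)$ be the sets of words over $\Sigma_S$ that represent observations $w$ with $P\models w$ and $P\models_\mu w$, respectively. When the mode $\mu$ is fixed, both sets are restricted to its allowed markers.

**Proposition 5.1.** *Given a finite-control process $P$ of $\pi_{\neq}$ and a finite set $S$, one can compute nondeterministic finite automata for $L^S(P)$ and $L^S_\mu(P)$ in exponential time.*

*Proof.*

1. We first describe an infinite automaton. It has a final state, a state *all* that accepts every observation, and states $(R,\sigma)$, where $R$ is a derivative of $P$ and $\sigma$ maps $S$ to names. The initial state is $(P,\mathrm{id})$. In the table below, $x'=x\sigma$ and $y'=y\sigma$, and $z$ is any name outside $\mathrm{fn}(R)\cup S\sigma$. The last three rows are present only if the mode has the indicated clause.

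   | symbol read in $(R,\sigma)$ | condition | target |
   |---|---|---|
   | $\varepsilon$ | $R\xrightarrow{\tau}R'$ | $(R',\sigma)$ |
   | $x?y$, resp. $x!y$ | $R\xrightarrow{x'?y'}R'$, resp. $R\xrightarrow{x'!y'}R'$ | $(R',\sigma)$ |
   | $x?(y)$, resp. $x!(y)$ | $R\xrightarrow{x'?z}R'$, resp. $R\xrightarrow{x'!(z)}R'$ | $(R',\sigma[y\mapsto z])$ |
   | $\top$ | none | final |
   | $\uparrow$ | $R$ diverges | final |
   | $X$ | $R$ is stable and $\mathrm{ready}(R)\subseteq X\sigma$ | final |
   | $x!(y)$, for (A) | $R\xrightarrow{x'!u}R'$ | $(R',\sigma[y\mapsto u])$ |
   | $\varepsilon$, for (D) | $R$ diverges | *all* |
   | $x!y$, for (E) | $R\xrightarrow{x'!(z)}R'$ and $R'$ diverges | *all* |

   Applying $\sigma$ to $x?(y)\,w$ gives $x'?(z)$ followed by $w\,\sigma[y\mapsto z]$, and similarly for $x!(y)$. So the rows transcribe Definition 3.2. By induction on $w$, the state $(R,\sigma)$ accepts $w$ iff $R$ satisfies $w\sigma$ in the relevant sense.

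2. Applying a permutation to $R$ and to the values of $\sigma$ preserves transitions, by (F1). Deleting a vacuous restriction also preserves them, up to further such deletions. We may therefore identify states related in these ways. By Lemma 2.2, each class has a description of size polynomial in the size of $P$ and in $|S|$. So there are exponentially many classes, over an alphabet of exponential size. Their transitions are computed from the rules of Section 2. A process diverges iff its class can reach a cycle of $\tau$-steps, which can be checked in the resulting finite graph. ∎

**Theorem 5.2.** *For each mode $\mu$, it is decidable in exponential space whether $P\le_\mu Q$, for finite-control processes $P$ and $Q$ with $Q$ $\mu$-admissible.*

*Proof.* Let $n$ be the size of $P$, and choose a set $S\supseteq\mathrm{fn}(P)$ of $n^2+1$ names. We claim that
$$P\le_\mu Q\qquad\text{iff}\qquad L^S(P)\subseteq L^S_\mu(Q).$$

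($\Rightarrow$) This is immediate from the definitions.

($\Leftarrow$) Let $P\models v$. By Lemma 2.2 and Proposition 4.7 there is $w\in L^S(P)$ with $w\trianglelefteq_\mu v$. By hypothesis $Q\models_\mu w$. Since $Q$ is admissible, $Q\models_\mu v$.

By Proposition 5.1, both languages are accepted by automata of exponential size. Inclusion of finite automata is decidable in space polynomial in their size. ∎

The bound is optimal. This is to be expected from Rabinovich's result on trace equivalence of networks of finite agents [24]. Appendix C gives a direct proof covering all four modes.

**Proposition 5.3.** *For each mode $\mu$, the relation $\le_\mu$ and the induced equivalence are EXPSPACE-hard on finite-control processes of $\pi_0$.*

Together with Theorem 3.4, we obtain:

**Corollary 5.4.** *For finite-control processes, may testing and trace inclusion are EXPSPACE-complete in $\pi_0$ and in $\pi_=$. Must testing and failures-divergences refinement are EXPSPACE-complete in $\pi_0$. The same holds for the induced equivalences.*

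## 6 Undecidability of Must Testing with Matching

We now show that Theorem 5.2 cannot be extended to specifications with matching in modes fd and must. We reduce from Post's correspondence problem: given morphisms $g,h\colon\{1,\dots,k\}^*\to\Gamma^*$, is there a *solution*, i.e. a nonempty word $i$ with $g(i)=h(i)$? The set of instances without a solution is $\Pi^0_1$-complete.

**Notation 6.1.** Fix an instance, and let $\Delta=\Gamma\cup\{\#\}$ with $\#\notin\Gamma$. A word over $\{1,2\}\times\Delta$ has two *tracks*, formed by the letters tagged $1$ and $2$, respectively. Write $(j,u)$ for the word $u$ with every letter tagged $j$. Let $K$ be the regular language of all words
$$(1,g(i_1))\,(2,h(i_1))\cdots(1,g(i_r))\,(2,h(i_r))\,(1,\#)\,(2,\#),\qquad r\ge1 .$$
The instance has a solution iff some word in $K$ has equal tracks. Fix a complete deterministic automaton for $K$, with initial state $q_0$ and transition function $\delta$.

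Choose distinct names $o,d,e$ and $c_\gamma$ for $\gamma\in\{1,2\}\times\Delta$. An *input sequence* is a sequence of actions $c_{\gamma_1}?y_1\cdots c_{\gamma_r}?y_r$, and its *label* is $\gamma_1\cdots\gamma_r$. Let $u$ and $v$ be the tracks of the label. Let $s_1,\dots,s_{|u|}$ and $t_1,\dots,t_{|v|}$ be the names received on the two tracks, and put $s_0=t_0=o$. The sequence is *coherent* if, for all $0\le j<|u|$ and $0\le l<|v|$,
$$s_j=t_l\quad\text{implies}\quad u_{j+1}=v_{l+1}\ \text{ and }\ s_{j+1}=t_{l+1}.$$

**Lemma 6.2.** *The instance has a solution iff there is a coherent input sequence with label in $K$.*

*Proof.* ($\Rightarrow$) Take a word in $K$ with $u=v$. Choose the names $s_j=t_j$, for $j\geq 1$, pairwise distinct and different from $o$. Then $s_j=t_l$ only if $j=l$, so the sequence is coherent.

($\Leftarrow$) Starting from $s_0=t_0$, coherence gives $s_j=t_j$ and $u_j=v_j$ for all $1\le j\le\min(|u|,|v|)$. Since $\#$ occurs exactly at the end of each track, $u=v$. ∎

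A violation of coherence involves one equation and at most one disequation. The latter can be tested at the very end of a run, by a deadlock.

**Theorem 6.3.** *The must preorder, failures-divergences refinement and the induced equivalences are $\Pi^0_1$-complete for finite-control processes of $\pi_=$. Hardness holds for processes without parallel composition, restriction or divergence.*

*Proof.* Let $\mu\in\{\mathrm{fd},\mathrm{must}\}$. Satisfaction of a given observation is decidable by Proposition 5.1, so $\le_\mu$ is in $\Pi^0_1$. For hardness, put $D=d!d.0$.

1. *The implementation* is $I=I_{q_0}$, where
$$I_q:=\sum_\gamma c_\gamma?(z).I_{\delta(q,\gamma)}\;+\;e?(z).J_q .$$
Here $J_q=\tau.D+\tau.0$ if $q$ is accepting, and $J_q=\tau.D$ otherwise.

2. *The specification* runs one scanner on each track. A scanner state is either *open*, $\langle x\rangle$, or *closed*, $\langle x,a,x'\rangle$ with $a\in\Delta$. When the name $z$ arrives on its track with letter $a$, the state $\langle x\rangle$ may move to $\langle z\rangle$ or to $\langle x,a,z\rangle$. A closed state does not change. The shapes of the two states index finitely many identifiers, and their names are the parameters. Put
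$$V(\kappa_1,\kappa_2):=\sum_{a,\kappa_1'}c_{1,a}?(z).V(\kappa_1',\kappa_2)+\sum_{a,\kappa_2'}c_{2,a}?(z).V(\kappa_1,\kappa_2')+e?(z).\bigl(\tau.D+G(\kappa_1,\kappa_2)\bigr),$$
where $\kappa_i'$ ranges over the successors of $\kappa_i$ on $a$ and $z$. Let $G=0$ if one of the scanners is open, and otherwise
$$G(\langle x,a,x'\rangle,\langle y,b,y'\rangle)=\begin{cases}[x=y]\,\tau.0&\text{if }a\ne b,\\ [x=y]\,\tau.[x'=y']D&\text{if }a=b.\end{cases}$$
Let $V=V(\langle o\rangle,\langle o\rangle)$.

   After an input sequence, the reachable pairs of closed states are exactly $\langle s_j,u_{j+1},s_{j+1}\rangle$ and $\langle t_l,v_{l+1},t_{l+1}\rangle$, for $j<|u|$ and $l<|v|$. So after a further input on $e$, the process $V$ can always reach $D$. It can reach a stable state with empty ready set, using only $\tau$-steps, iff the sequence is not coherent.

3. Suppose that there is no solution. We show that $I\models w$ implies $V\models w$. Choose the bound names of $w$ fresh, so that $w$ is witnessed by a run of $I$. The visible actions of this run are an input sequence, possibly followed by an input on $e$, possibly followed by $d!d$. The process $V$ can perform all such sequences, and $I$ never diverges. So it remains to compare stable states.

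   Before the input on $e$, both processes are stable and have the same ready set. After $d!d$, both have reached $0$. In between, $I$ can stabilise in $D$, and so can $V$. It can stabilise in $0$ only if the label is in $K$. In that case the sequence is not coherent by Lemma 6.2, so $V$ can also reach an empty ready set. Hence $I\le_\mu V$.

4. Suppose that there is a solution, and let $p$ be a coherent input sequence with label in $K$. Then $I\models p\;e?o\;\emptyset$, but $V$ does not satisfy this observation. Clauses (D) and (E) do not help, since $V$ never diverges. Hence $I\not\le_\mu V$.

Finally, $\tau.V+\tau.I$ satisfies exactly the observations satisfied by $V$ or by $I$. So it is equivalent to $V$ iff $I\le_\mu V$. The claims for must testing follow from Theorem 3.4. ∎

In particular, must equivalence of finite-control processes in the original π-calculus has no sound and complete proof system with a recursively enumerable set of proofs.

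## 7 Relation to Other Calculi

We finish with two variations of the calculus, both of which make may testing undecidable. The first is the addition of mismatch. The result is essentially known from register automata [16], and our construction gives a short proof.

**Proposition 7.1.** *May testing and trace inclusion are undecidable for finite-control processes of $\pi_{\neq}$.*

*Proof.* In the proof of Theorem 6.3, redefine $J_q$ to be $D$ if $q$ is accepting, and $0$ otherwise. Replace the continuation $\tau.D+G$ in $V$ by $0$ if a scanner is open, by $[x=y]D$ if $a\ne b$, and by $[x=y][x'\ne y']D$ if $a=b$. Then $I$ can output on $d$ exactly after input sequences with label in $K$, and $V$ exactly after incoherent ones. All other traces agree, and no name is extruded. By Lemma 6.2, each of $I\le_{\rm tr}V$ and $I\le_{\rm may}V$ holds iff there is no solution. ∎

The second variation is the *asynchronous* calculus, in which outputs have continuation $0$ and all summands are input- or $\tau$-prefixed. *Asynchronous may testing* uses only asynchronous observers. Such an observer cannot tell in which order its messages are read, so pending messages can serve as linked lists. We use the following standard fact [1; 19, Ch. 5], where $\sim$ is strong bisimilarity:

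- **(F5)** For asynchronous $O$, if $O\xrightarrow{x!y}O'$ then $O\sim x!y.0\,|\,O'$, and if $O\xrightarrow{x!(y)}O'$ then $O\sim(\nu y)(x!y.0\,|\,O')$.

**Theorem 7.2.** *Asynchronous may testing is undecidable for asynchronous processes of $\pi_0$ without parallel composition or restriction.*

*Proof.* We keep Notation 6.1 and identify $\Delta$ with $\{1,\dots,N\}$. For $a\in\Delta$, define the sequence of prefixes
$$\mathrm{rd}_a(x;x')\;=\;\underbrace{x?(y).\cdots.x?(y)}_{a}\,.\,\underbrace{y?(x').\cdots.y?(x')}_{N+1-a}\,.$$
In each group, later binders shadow earlier ones. Put
$$P_q(x_1,x_2):=\sum_a\mathrm{rd}_a(x_1;x').P_{\delta(q,(1,a))}\langle x',x_2\rangle+\sum_a\mathrm{rd}_a(x_2;x').P_{\delta(q,(2,a))}\langle x_1,x'\rangle,$$
with the additional summand $\tau.D$ if $q$ is accepting. Further, put
$$Q(x_1,x_2):=\sum_{a,b}\mathrm{rd}_a(x_1;x_1').\mathrm{rd}_b(x_2;x_2').C_{a,b},$$
where $C_{a,b}=D$ if $a\ne b$, and $C_{a,a}=Q\langle x_1',x_2'\rangle$. For distinct names $p_1,p_2\neq d$, let $P=P_{q_0}\langle p_1,p_2\rangle$ and $Q=Q\langle p_1,p_2\rangle$. We claim that $Q$ passes every asynchronous may test passed by $P$ iff there is no solution.

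1. Suppose that some word in $K$ has both tracks equal to $a_1\cdots a_r$. For track $i$, take names $n_0=p_i,m_1,n_1,\dots,m_r,n_r$, with all names distinct across both tracks and different from $d$. For each $j$, form $a_j$ copies of the message $n_{j-1}!m_j.0$ and $N+1-a_j$ copies of $m_j!n_j.0$. Let $O$ be the parallel composition of all these messages with $d?(z).\checkmark$.

   Then $P$ may $O$. On the other hand, $\mathrm{rd}_a$ can be completed at $n_{j-1}$ only if $a\le a_j$ and $N+1-a\le N+1-a_j$, that is, only if $a=a_j$. So $Q$ reads equal letters on both tracks until it gets stuck. It never outputs on $d$, and fails the test.

2. Suppose that there is no solution and that $P$ may $O$. The process $P$ performs at most one output, namely $d!d$ as its last action. In a successful computation, consider the first point at which the observer is successful or is about to receive this output. Call its state there $O_1$. Until then it has performed only $\tau$-steps and outputs. By repeated use of (F5),
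$$O\Rightarrow O'\sim(\nu\vec z)(M\,|\,O_1)$$
for some $O'$, where $M$ is the parallel composition of the messages read by $P$, and the extruded names $\vec z$ are chosen outside $\mathrm{fn}(P)\cup\mathrm{fn}(Q)$.

   If $O_1$ is successful, then $O$ succeeds on its own, so $Q$ may $O$. Otherwise $P$ has read a word in $K$, and $O_1$ can succeed on its own after receiving $d!d$. The two tracks of this word are different and $\#$ occurs exactly at their ends, so they first differ at a position present in both. Up to that position, $Q$ can repeat the inputs that $P$ made on the two tracks, alternating between them. This uses each message of $M$ at most once. Then $Q$ outputs $d!d$, and $O_1$ succeeds. So $Q$ may $O$. ∎

## 8 Conclusions and Future Work

We have determined which testing preorders are decidable for finite-control mobile processes. In the synchronous calculus, may testing is decidable when mismatch is absent, and must testing when both comparisons are absent. Both problems are then EXPSPACE-complete, and neither restriction can be dropped. Asynchronous may testing is undecidable regardless of comparisons.

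We have worked with monadic processes and with observers that can use matching. It would be interesting to treat observers from $\pi_0$, and to decide fair testing for finite-control processes of $\pi_0$. The decidable cases also invite a search for complete proof systems that handle recursion.

## Appendix A: Details for Section 2

**Proof of Lemma 2.2.** A *piece* is a substitution instance of a subterm of $P$ or of the body of an equation. By induction on derivations of transitions, every derivative of $P$ is built from pieces by parallel composition and restriction. No transition increases the number of parallel compositions, since the equations contain none. So a derivative has at most $n$ pieces, each of size at most $n$, and these contain at most $n^2$ occurrences of names. Every non-vacuous restriction outside the pieces binds one of these occurrences, and different restrictions bind different ones. ∎

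## Appendix B: Details for Section 3

**Proof of Theorem 3.4(1).**

($\Rightarrow$) Define observers $O(w)$ by $O(\top)=\checkmark$ and
$$\begin{aligned}O(x?y\,w)&=x!y.O(w), & O(x?(y)\,w)&=(\nu y)x!y.O(w),\\ O(x!y\,w)&=x?(z).[z=y]O(w), & O(x!(y)\,w)&=x?(y).O(w),\end{aligned}$$
with $z$ fresh. By induction on $w$, $R$ may $O(w)$ iff $R\models_{\rm may}w$. Indeed, success requires a synchronisation on the first prefix. In the third case the match then succeeds only after the free output of $y$. In the fourth case a bound output corresponds to (S3), and a free output of $z$ corresponds to (A), because $O(w)\{z/y\}=O(w\{z/y\})$.

Now $P\models w$ implies that $P$ may $O(w)$. Hence $Q$ may $O(w)$, and $Q\models_{\rm may}w$.

($\Leftarrow$) We show that whenever $(P,O)$ reduces to a pair with a successful observer, there is an observation $w$ ending in $\top$ such that $P\models w$ and
$$Q\models_{\rm may}w\sigma\ \text{ implies }\ Q\text{ may }O\sigma,\qquad\text{for all }Q\text{ and }\sigma .$$
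Taking $\sigma=\mathrm{id}$ then gives the claim. We use induction on the number of reductions. If there are none, take $w=\top$. Otherwise let $(P',O')$ be the next pair, with observation $w'$. We distinguish cases according to the first reduction, using (F3) for $O$ throughout.

- *One party performs a $\tau$-step.* Take $w=w'$.
- *$P$ performs $\ell\in\{x?y,\,x!y\}$, and $O$ performs the complementary action without extrusion.* Take $w=\ell\,w'$. If $Q\models_{\rm may}w\sigma$, then $Q\overset{\ell\sigma}{\Rightarrow}Q'\models_{\rm may}w'\sigma$. This synchronises with the step from $O\sigma$ to $O'\sigma$, and $Q'$ may $O'\sigma$.
- *$O$ extrudes $y$ on $x$.* Then $y\notin\mathrm{fn}(P)$. Take $w=x?(y)\,w'$, and let $\sigma'=\sigma[y\mapsto z]$ with $z$ fresh. If $Q\models_{\rm may}w\sigma$, then $Q$ weakly inputs $z$ on $x\sigma$ and reaches some $Q'\models_{\rm may}w'\sigma'$. The observer $O\sigma$ extrudes $z$ on $x\sigma$ and becomes $O'\sigma'$, and $Q'$ may $O'\sigma'$.
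- *$P$ extrudes $y$ on $x$.* Then $y\notin\mathrm{fn}(O)$. Take $w=x!(y)\,w'$. If $Q\models_{\rm may}w\sigma$, then $Q$ weakly outputs on $x\sigma$ some name $z$, either freely or by extruding a fresh name. It reaches some $Q'\models_{\rm may}w'\sigma'$, where $\sigma'=\sigma[y\mapsto z]$. The observer $O\sigma=O\sigma'$ inputs $z$ on $x\sigma$ and becomes $O'\sigma'$, and $Q'$ may $O'\sigma'$. ∎

**Proof of Theorem 3.4(2).** Say that $R$ *fails* $O$ if $(R,O)$ has an unsuccessful computation.

($\Rightarrow$) For a finite set $N\supseteq\mathrm{fn}(w)$, define observers $T_N(w)$ as follows. All bound names are chosen outside $N$, and $N'=N\cup\{y\}$.
$$\begin{aligned}
T_N(\top)&=0,\qquad T_N(\uparrow)=\tau.\checkmark,\\
T_N(X)&=\textstyle\sum_{x\in N,\;x!\notin X}x?(z).\checkmark+\sum_{x\in N,\;x?\notin X}x!x.\checkmark,\\
T_N(x?y\,w)&=\tau.\checkmark+x!y.T_N(w),\\
T_N(x?(y)\,w)&=\tau.\checkmark+(\nu y)x!y.T_{N'}(w),\\
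T_N(x!(y)\,w)&=\textstyle\tau.\checkmark+x?(y).\bigl(\sum_{n\in N}[y=n]\checkmark+\tau.T_{N'}(w)\bigr),\\
T_N(x!y\,w)&=\textstyle\tau.\checkmark+x?(z).\bigl(\sum_{n\in N\setminus\{y\}}[z=n]\checkmark+\tau.\checkmark+[z=y]\tau.T_N(w)\bigr).
\end{aligned}$$
We show by induction on $w$ that, if $\mathrm{fn}(R)\subseteq N$, then $R$ fails $T_N(w)$ iff $R\models_{\rm must}w$.

None of these observers is successful initially, so a divergent $R$ fails all of them, in agreement with (D). Let $R$ be non-divergent. Then $R$ fails $T_N(\top)$ and does not fail $T_N(\uparrow)$. It fails $T_N(X)$ iff it can reach a stable state that cannot synchronise with the observer, which means $R\models X$.

In the remaining four cases, the summand $\tau.\checkmark$ forces every unsuccessful computation to contain a synchronisation, leading to some derivative $R'$. By (F1), extruded names may be taken outside $N$, whereas freely output names lie in $N$.

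- For the two input letters, the induction hypothesis applies directly.
- For $x!(y)\,w$, a free output makes the observer successful. After a bound output, the test can be failed iff $R'$ diverges or $R'\Rightarrow R''$ for some $R''$ that fails $T_{N'}(w)$. By induction and (D), this means $R'\models_{\rm must}w$.
- For $x!y\,w$, a free output of a name other than $y$ makes the observer successful. After a free output of $y$, the test can be failed iff $R'\models_{\rm must}w$, as in the previous case. After a bound output, it can be failed iff $R'$ diverges, which is clause (E).

Now let $P\models w$, and choose $N$ containing the free names of $P$, $Q$ and $w$. Then $P$ fails $T_N(w)$. Hence so does $Q$, and $Q\models_{\rm must}w$.

($\Leftarrow$) Let $C$ be an unsuccessful computation from $(P,O)$, and let $\alpha_1\alpha_2\cdots$ be the finite or infinite sequence of visible actions of $P$ in $C$. By successively renaming suffixes of $C$, using (F1), we may assume that no name extruded by either party is free in $P$, $Q$ or $O$, or occurs in an earlier action. Every run of $Q$ whose visible actions form a prefix of this sequence can then be interleaved with the corresponding part of the observer's run in $C$. We show that $Q$ fails $O$. Two situations give this immediately.

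- *$Q$ can diverge after some prefix $\alpha_1\cdots\alpha_j$.* Interleaving gives an infinite unsuccessful computation.
- *$\alpha_{j+1}=x!y$, and after $\alpha_1\cdots\alpha_j$ the process $Q$ can extrude a fresh $z$ on $x$ and then diverge.* In $C$ the observer receives $y$ and becomes an unsuccessful $O_2$. By (F2) it can receive $z$ instead, becoming some $O_3$ with $O_3\{y/z\}=O_2$. By (F3), $O_3$ is unsuccessful too. Again we obtain an infinite unsuccessful computation.

Assume that neither situation occurs. Then (D) and (E) never apply to $Q$ along our sequence. So for every $k$ and every marker $Z$,
$$P\models\alpha_1\cdots\alpha_k\,Z\quad\text{implies}\quad Q\models\alpha_1\cdots\alpha_k\,Z .$$
Taking $Z={\uparrow}$ shows that $P$ does not diverge after any prefix. Taking $Z=\top$ shows that $Q$ can perform every finite prefix. Three cases remain.

1. *$C$ is finite, ending in $(P',O')$.* Then $P'$ is stable. Taking $Z=\mathrm{ready}(P')$, we find that $Q$ reaches a stable $Q'$ with $\mathrm{ready}(Q')\subseteq\mathrm{ready}(P')$. Since $(P',O')$ has no reduction, neither has $(Q',O')$.

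2. *$C$ is infinite but has finitely many synchronisations.* Then it ends in infinitely many $\tau$-steps of the observer. We let $Q$ perform all the $\alpha_i$ and then let the observer continue alone.

3. *$C$ has infinitely many synchronisations.* Consider the finite runs of $Q$ whose visible actions form a prefix of $\alpha_1\alpha_2\cdots$. They form an infinite tree, which is finitely branching by (F4). By Kőnig's lemma it has an infinite branch. This branch performs every $\alpha_i$, since $Q$ does not diverge after any prefix. Interleaving it with the observer's run gives an unsuccessful computation. ∎

## Appendix C: Details for Section 5

**Proof of Proposition 5.3.** We reduce from the following EXPSPACE-complete problem [13]: given a regular expression $F_0$ over $\Gamma$ with a squaring operator $G^2=GG$, decide whether $L(F_0)=\Gamma^*$.

1. Call an expression *nullable* if its language contains $\varepsilon$. As in the star normal form [5], we may assume that no nullable expression is starred. To see this, define $F^\circ=F$ for non-nullable $F$, and for nullable expressions put
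$$\varepsilon^\circ=\emptyset,\qquad (G+H)^\circ=(GH)^\circ=G^\circ+H^\circ,\qquad (G^2)^\circ=(G^*)^\circ=G^\circ .$$
By induction, $F^\circ$ is non-nullable and no larger than $F$, and $L(F^\circ)\subseteq L(F)\subseteq L(F^\circ)^*$. So we can replace each $F^*$ by $(F^\circ)^*$, working bottom-up.

2. For each occurrence $F$ of a subexpression, introduce identifiers $B_F$ (begin) and $E_F$ (end), with the following equations.

   | $F$ | equations |
   |---|---|
   | $\emptyset$, $\varepsilon$, $a$ | $B_F:=0$, $\;B_F:=\tau.E_F$, $\;B_F:=a!a.E_F$, respectively |
   | $G+H$ | $B_F:=\tau.B_G+\tau.B_H$, $\;E_G:=\tau.E_F$, $\;E_H:=\tau.E_F$ |
   | $GH$ | $B_F:=\tau.B_G$, $\;E_G:=\tau.B_H$, $\;E_H:=\tau.E_F$ |
   | $G^*$ | $B_F:=\tau.B_G+\tau.E_F$, $\;E_G:=\tau.B_F$ |
   | $G^2$ | $B_F:=\tau.B_G$, $\;E_G:=f_F?(z).B_G+s_F?(z).E_F$ |

   Put $E_{F_0}:=e!e.\Omega$, where $e\notin\Gamma$ and $\Omega:=\tau.\Omega$. Add the summand $\tau.0$ to the equation of every $B_F$ and $E_F$. For each square $F$, introduce a cell $C_F:=f_F!f_F.\,s_F!s_F.\,C_F$. Let $R$ be the parallel composition of $B_{F_0}$ and all cells, with all $f_F$ and $s_F$ restricted. This is a finite-control process of $\pi_0$ of polynomial size.

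   Consider runs that start at $B_F$, with the cells belonging to $F$ in their initial states, and stop on first reaching $E_F$. By induction on $F$, the completed runs output exactly the words of $L(F)$ and restore these cells, and no such run diverges. For a square, the cell enforces exactly two passes. For a star, every completed pass outputs a letter, by part 1. So $R$ can output $u\in\Gamma^*$ followed by $e$ iff $u\in L(F_0)$, and it diverges only after outputting $e$.

3. Let $U:=\tau.0+\sum_{a\in\Gamma}a!a.U+e!e.\Omega$, and identify each $a\in\Gamma$ with the letter $a!a$. The observations satisfied by $U$ are
$$u\,\top,\qquad u\,X,\qquad u\;e!e\;\top,\qquad u\;e!e\;{\uparrow},$$
for all $u\in\Gamma^*$ and all $X$. If $L(F_0)=\Gamma^*$, then $R$ satisfies exactly the same observations, using the summands $\tau.0$ for the markers $X$. So $U$ and $R$ are equivalent in every mode. If some $u$ is not in $L(F_0)$, then $R$ does not satisfy $u\;e!e\;\top$ in any mode, since it extrudes no names and does not diverge before outputting $e$. So $U\not\le_\mu R$. ∎
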